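\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\ee}{{\mathbb E}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Ind}{{\mathbf 1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\RV}{RV}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Short proofs for a walk driven by its visits to zero]
{Short proofs of the limit theorems for a random walk driven by its visits to zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F05, 60F17; Secondary 60G30, 60K35.}
\keywords{Self-interacting random walk, last passage decomposition, first passage times,
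regular variation, invariance principle}

\begin{abstract}
Ben-Ari, Merle and Roitershtein studied a walk on $\zz$ that is pulled toward the origin with
strength $\veps_m$ during its $m$-th excursion. They proved that if $\veps_m$ decays slowly,
then the rescaled position has a symmetric exponential limit. We derive this theorem from an
exact formula for the law of the position, obtained by deleting one block of steps from the
path. The only estimate needed is Chebyshev's inequality, and a logarithmic factor
disappears from the hypothesis. We also give short proofs of their invariance principle and
their criterion for equivalence with the simple random walk.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
Fix a sequence $\veps=(\veps_m)_{m\ge1}$ in $[0,1)$. Let $X=(X_n)_{n\ge0}$ be the nearest
neighbor walk on $\zz$ with $X_0=0$ and
\begin{equation}
\label{model}
P(X_{n+1}=X_n\pm1\mid X_0,\dots,X_n)=\tfrac12\bigl(1\mp\sign(X_n)\,\veps_{\eta_n}\bigr),
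\end{equation}
where $\sign(0)=0$ and
\[
\eta_n=\#\{0\le i\le n: X_i=0\}.
\]
We write $P$ for the law of $X$ and $E$ for the expectation. The choice $\veps\equiv0$ gives
the simple random walk, for which we write $\pp$ and $\ee$.

This model is due to Ben-Ari, Merle and Roitershtein \cite{bmr}, who found two regimes. In
the supercritical regime, $n\veps_n\to0$, the walk rescales to Brownian motion; moreover, $P$
is equivalent to $\pp$ exactly when $\veps$ is summable \cite[Theorem~2.1]{bmr}. In the
subcritical regime, where $\veps$ decays slowly, the rescaled position converges to a
symmetric exponential law \cite[Theorem~2.5]{bmr}. Our purpose is to give short proofs of
both theorems. We do not treat the further results of \cite{bmr} on the last excursion and on
the maximum.

The exponential law is the harder of the two. In \cite{bmr} it is proved by trapping $X$
between walks with constant drift. That argument uses a monotone coupling, the stationary law
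of the constant drift walk, a rate of convergence to that law, and large deviation estimates
for $\eta_n$. We need none of these. Take a path that ends above a level $x$, and delete the
steps between its last visit to $0$ and its last visit to $x$. No visit to the origin is lost,
so all the remaining steps keep their probabilities, and the deleted block, read backwards, is
a first passage path. This gives an exact formula for $P(|X_n|>x)$, in which one can pass to
the limit by bounded convergence.

In the supercritical regime, we replace the martingale central limit theorem and the stable
limit for the return times used in \cite{bmr} by one observation: on average, the drift
overrules at most one step of each excursion.

Several ingredients are not new. The use of independent excursions, the moments of their
lengths, the passage from return times to $\eta_n$, and the likelihood ratio
\eqref{ratio} are all in \cite{bmr}; we prove what we need of them. Reversing the steps of a
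path is Feller's duality \cite[Section~III.8]{feller}, and splitting a path at last passage
times is also classical (cf.\ \cite{williams}). For constant $\veps$, our formula is a
version of the identity in law between a reflected walk and the running maximum of a free
walk, which goes back to Lindley \cite{lindley}. The point here is that the formula survives,
in a usable form, when the drift depends on $\eta_n$.

The model originates in invasion percolation on a regular tree, for which see \cite{agm}.
Pilipenko and Khomenko \cite{pk} prove functional limit theorems for a different family of
walks whose transition probabilities change at each visit to zero. We know of no proof of the
two theorems above other than those in \cite{bmr}.

Section~\ref{sec:results} states the results, and Section~\ref{sec:prel} lists the standard
facts that we use. Sections~\ref{sec:super} and~\ref{sec:sub} treat the supercritical and the
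subcritical regime, and can be read independently of each other.

\section{Statement of main results}
\label{sec:results}
Theorems~\ref{th:super} and~\ref{th:sub} below are the two theorems of \cite{bmr}, the second
under a slightly weaker hypothesis. Theorem~\ref{th:formula} is the exact formula.

\subsection{Supercritical Regime}
For a sequence $Z=(Z_k)_{k\ge0}$, let $\cali^Z_n$ be the function on $\rr_+$ that equals
$Z_k/\sqrt n$ at $k/n$ and is linear between these points. We give $C(\rr_+,\rr)$ the topology
of locally uniform convergence.

\begin{theorem}
\label{th:super}
\mbox{}
\begin{itemize}
\item[(i)] If $n\veps_n\to0$, then $\cali_n^X$ converges weakly in $C(\rr_+,\rr)$ to standard
Brownian motion.
\item[(ii)] The measures $P$ and $\pp$ are equivalent if $\sum_n\veps_n<\infty$, and mutually
singular if $\sum_n\veps_n=\infty$.
\end{itemize}
\end{theorem}

\subsection{Subcritical Regime}
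A positive sequence $(r_n)$ is regularly varying with index $\rho$, written $r\in\RV(\rho)$,
if $r_{[sn]}/r_n\to s^\rho$ for every $s>0$. Here $[\,\cdot\,]$ is the integer part.

\begin{assume}
\label{assume}
For some $\alpha\in[0,1]$ we have $\veps\in\RV(-\alpha)$. In addition, $\veps_n\to0$ and
$n\veps_n\to\infty$.
\end{assume}

This is implied by Assumption~2.4 of \cite{bmr}, which for $\alpha=1$ requires
$n\veps_n/\log n\to\infty$. The normalization is the same as there:
\[
a_m=m+\sum_{i=1}^m\frac1{\veps_i},\qquad c_n=\min\{m\ge1:a_m\ge n\},\qquad
b_n=\frac1{\veps_{c_n}}.
\]

\begin{theorem}
\label{th:sub}
Under Assumption~\ref{assume}, the law of $X_n/b_n$ converges weakly to the law on $\rr$ with
density $e^{-2|y|}$.
\end{theorem}

For an integer $x\ge1$, let $\sigma_x$ be the first time at which a simple random walk,
started at $0$ and independent of $X$, reaches $x$. We keep the letters $P$ and $E$ on the
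enlarged probability space. For $k\ge x$ and $\delta\in[0,1)$, put
\[
w_x(k,\delta)=(1-\delta)^x(1-\delta^2)^{(k-x)/2},
\]
and note that $0\le w_x\le1$. Theorem~\ref{th:sub} will follow from the next identity, which
requires no assumption on $\veps$.

\begin{theorem}
\label{th:formula}
If $n$ and $x$ are positive integers and $n-x$ is odd, then
\begin{equation}
\label{formula}
P(X_n>x)=\tfrac12\,E\bigl[w_x\bigl(\sigma_x,\veps_{\eta_{n-\sigma_x}}\bigr);\ \sigma_x<n\bigr].
\end{equation}
\end{theorem}

Since $X_n$ is symmetric and has the parity of $n$, the restriction on $x$ loses nothing.

\section{Preliminaries}
\label{sec:prel}
Throughout, $\Rightarrow$ denotes convergence in distribution, and $u_n\sim v_n$ means that
$u_n/v_n\to1$.

\subsection{Excursions and first passage times}
Let $0=T_0<T_1<\cdots$ be the successive zeros of $X$, and let $\tau_i=T_i-T_{i-1}$. The drift
never points away from $0$, so these times are a.s.\ finite. By \eqref{model} the excursions
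are independent, and the $i$-th one has drift $\veps_i$ toward the origin.

\begin{lemma}
\label{moments}
If $\veps_i>0$, then $E\tau_i=1+\veps_i^{-1}$ and $\Var\tau_i\le\veps_i^{-3}$.
\end{lemma}

\begin{proof}
Let $\delta=\veps_i$, and let $W$ be a walk from $0$ with i.i.d.\ steps $\pm1$ of mean
$-\delta$. Then $\tau_i-1$ has the law of the time $\nu$ at which $W$ first hits $-1$.
Optional stopping gives $\delta E(\nu\wedge k)=-EW_{\nu\wedge k}\le1$, so $E\nu<\infty$.
Wald's two identities now read $E(\delta\nu-1)=0$ and
$E(\delta\nu-1)^2=(1-\delta^2)E\nu$.
\end{proof}

We use two classical facts about the simple random walk \cite[Chapters~III and~XI]{feller}.
First,
\begin{equation}
\label{tail}
\pp(\tau_1>2k)=\binom{2k}{k}4^{-k}\ge\frac1{2\sqrt k},\qquad k\ge1.
\end{equation}
Second, $Es^{\sigma_x}=\bigl((1-\sqrt{1-s^2})/s\bigr)^x$ for $0<s\le1$. Taking
$s=e^{-\lambda/x^2}$ shows that, as $x\to\infty$,
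\begin{equation}
\label{passage}
\sigma_x/x^2\Rightarrow\sigma,\qquad\text{where }Ee^{-\lambda\sigma}=e^{-\sqrt{2\lambda}}
\text{ for }\lambda\ge0.
\end{equation}

\subsection{Regularly varying sequences}
Let $r\in\RV(\rho)$. The uniform convergence theorem and Karamata's theorem
\cite[Sections~1.5 and~1.9]{bgt} give, respectively,
\begin{gather}
\label{uct}
r_{j_n}/r_{k_n}\to s^\rho\qquad\text{if }k_n\to\infty\text{ and }j_n/k_n\to s\in(0,\infty),\\
\label{karamata}
\sum_{i=1}^m r_i\sim\frac{mr_m}{1+\rho}\qquad\text{if }\rho>-1.
\end{gather}

\section{Supercritical Regime}
\label{sec:super}
We prove the first part of Theorem~\ref{th:super} by coupling $X$ with a simple random walk,
and the second by inspecting the likelihood ratio of a single excursion.

\subsection{Invariance principle}
\begin{proof}[Proof of Theorem~\ref{th:super}(i)]
Build $X$ from a simple random walk $S$ as follows. At each time $k$ with $X_k\ne0$, toss an
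extra coin with success probability $\veps_{\eta_k}$. On success, $X$ is \emph{forced} to step
toward $0$. At all other times, $X$ copies the step of $S$. This yields \eqref{model}. If
$N_n$ is the number of forced steps among the first $n$, then
\[
\max_{k\le n}|X_k-S_k|\le2N_n.
\]
By Lemma~\ref{moments}, $E[\veps_i(\tau_i-1)]\le1$ for every $i$. Separating the first $m$
excursions from the later ones, we get
\[
EN_n=E\sum_{k<n}\veps_{\eta_k}\Ind_{\{X_k\ne0\}}
\le m+n\sup_{i>m}\veps_i\le m+\frac nm\,\sup_{i>m}i\veps_i.
\]
The choice $m=\lceil\theta\sqrt n\,\rceil$ gives $\limsup EN_n/\sqrt n\le\theta$ for every
$\theta>0$. Hence, for each integer $K\ge1$,
\[
E\sup_{t\le K}|\cali_n^X(t)-\cali_n^S(t)|\le2EN_{Kn}/\sqrt n\to0,
\]
and the claim follows from Donsker's theorem for $S$.
\end{proof}

\subsection{Equivalence and singularity}
The argument is in the spirit of Kakutani's dichotomy \cite{kakutani}, which \cite{bmr}
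applies, but it avoids computing Hellinger integrals.

\begin{proof}[Proof of Theorem~\ref{th:super}(ii)]
Regard $P$ and $\pp$ as product measures on sequences of excursions. After its first step,
the $i$-th excursion makes $\tau_i/2$ steps toward the origin and $\tau_i/2-1$ steps away from
it. The likelihood ratio of the first $m$ excursions is therefore
\begin{equation}
\label{ratio}
F_m=f_1\cdots f_m,\qquad f_i=(1+\veps_i)(1-\veps_i^2)^{\tau_i/2-1}.
\end{equation}
By the martingale form of the Lebesgue decomposition \cite[Section~4.3]{durrett}, $F_m$
converges $\pp$-a.s.\ to a finite limit $F$, and $F$ is the density of the part of $P$ that is
absolutely continuous with respect to $\pp$.

Suppose that $\sum\veps_i<\infty$. Then $F_m\le\prod_{i\ge1}(1+\veps_i)<\infty$, so $\ee F=1$
and $dP=F\,d\pp$. The $f_i$ are independent and strictly positive, so $\{F>0\}$ is a tail
event. Its $\pp$-probability is positive, hence equal to $1$, and the measures are equivalent.

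Suppose that $\sum\veps_i=\infty$. If $\veps_i>0$ and
$\tau_i>2\lceil\veps_i^{-2}\rceil$, then $f_i\le2/e$. So \eqref{tail} gives
$\pp(f_i\le2/e)\ge\veps_i/3$. By the second Borel--Cantelli lemma, $\pp$-a.s.\ we have
$F_i\le(2/e)F_{i-1}$ infinitely often. This forces $F=0$, and the measures are singular.
\end{proof}

\section{Subcritical Regime}
\label{sec:sub}
We first find the drift at times close to $n$. We then prove the exact formula and pass to
the limit in it.

\subsection{A weak law for $T_n$ and $\eta_n$}
\begin{proposition}
\label{weaklaw}
Under Assumption~\ref{assume}, $b_n\to\infty$ and $b_n^2/n\to0$. Moreover, if $R_n$ are random
nonnegative integers with $R_n/n\to1$ in probability, then $b_n\veps_{\eta_{R_n}}\to1$ in
probability.
\end{proposition}

\begin{proof}
By Lemma~\ref{moments} and \eqref{karamata},
\[
ET_m=a_m\sim\frac{m}{(1+\alpha)\veps_m},\qquad
\frac{\Var T_m}{a_m^2}=O\Bigl(\frac{m\veps_m^{-3}}{m^2\veps_m^{-2}}\Bigr)
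=O\Bigl(\frac1{m\veps_m}\Bigr).
\]
Thus $a\in\RV(1+\alpha)$, and $T_m/a_m\to1$ in probability by Chebyshev's inequality. Since
$c_n\to\infty$ and $a_{c_n-1}<n\le a_{c_n}$, \eqref{uct} gives $a_{c_n}\sim n$. Hence
$b_n\to\infty$ and $b_n^2/n\sim(1+\alpha)/(c_n\veps_{c_n})\to0$.

It also follows that $T_{[sc_n]}/n\to s^{1+\alpha}$ in probability for every $s>0$. The
probability of the event
\[
\{\eta_{R_n}>sc_n\}=\{T_{[sc_n]}\le R_n\}
\]
therefore tends to $1$ if $s<1$ and to $0$ if $s>1$. So $\eta_{R_n}/c_n\to1$ in probability.
Applying \eqref{uct} along a.s.\ convergent subsequences, we obtain
$\veps_{\eta_{R_n}}/\veps_{c_n}\to1$ in probability.
\end{proof}

\subsection{Proof of Theorem~\ref{th:formula}}
By a path we mean a finite nearest neighbor path starting at $0$, and $P(\gamma)$ is the
probability that $X$ begins by following $\gamma$. Let $B_k$ be the set of $k$-step paths that
end at $x$ and are strictly positive after time $0$. Reversing the order of the steps,
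$\beta\mapsto(x-\beta_{k-j})_{0\le j\le k}$, maps $B_k$ bijectively onto the $k$-step paths
that first reach $x$ at time $k$. Hence
\begin{equation}
\label{duality}
2^{-k}|B_k|=P(\sigma_x=k).
\end{equation}

Let $\gamma$ be an $n$-step path with $\gamma_n>x$. Let $u$ and $u+k$ be the times of its last
visits to $0$ and to $x$, so that $1\le k<n$. The $k$ steps between these times form a path
$\beta\in B_k$. Deleting them leaves the path
\[
\gamma'=(\gamma_0,\dots,\gamma_u,\ \gamma_{u+k+1}-x,\dots,\gamma_n-x),
\]
which has $n-k$ steps, ends above $0$, and has its last zero at time $u$. Conversely, given
$k<n$, any $\beta\in B_k$ and any $(n-k)$-step path $\gamma'$ ending above $0$, inserting the
steps of $\beta$ at the last zero of $\gamma'$ produces the unique $\gamma$ that gives rise to
them. So $\gamma\mapsto(k,\beta,\gamma')$ is a bijection.

The paths $\gamma$ and $\gamma'$ agree up to time $u+1$, when both are at $1$, and neither
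returns to $0$ afterwards. All their later steps thus have probability $(1-\delta)/2$ upward
and $(1+\delta)/2$ downward, where $\delta=\veps_m$ and $m$ is the number of zeros of
$\gamma'$. The path $\gamma$ has $(k+x)/2$ more upward steps and $(k-x)/2$ more downward steps
than $\gamma'$. Therefore
\[
P(\gamma)=\Bigl(\frac{1-\delta}2\Bigr)^{\frac{k+x}2}
\Bigl(\frac{1+\delta}2\Bigr)^{\frac{k-x}2}P(\gamma')
=2^{-k}\,w_x(k,\delta)\,P(\gamma').
\]
Summing over $\beta$, $\gamma'$ and $k$, and using \eqref{duality}, we find
\[
P(X_n>x)=\sum_{x\le k<n}P(\sigma_x=k)\,
E\bigl[w_x(k,\veps_{\eta_{n-k}});\ X_{n-k}>0\bigr].
\]
Only $k$ with the parity of $x$ contribute. For these, $n-k$ is odd, so $X_{n-k}\ne0$. The
reflection $X\mapsto-X$ preserves $P$ and $\eta$, so we may replace the restriction
$X_{n-k}>0$ by a factor $1/2$. This is \eqref{formula}. \qed

\subsection{Proof of Theorem~\ref{th:sub}}
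Fix $t>0$. Let $x_n$ be the integer in $(tb_n-1,tb_n+1]$ for which $n-x_n$ is odd. Then
$x_n\sim tb_n\to\infty$, and $\{X_n>tb_n\}=\{X_n>x_n\}$ by parity. For large $n$, put
\[
H_n=\sigma_{x_n},\qquad R_n=\max(n-H_n,0),\qquad \delta_n=\veps_{\eta_{R_n}}.
\]
By \eqref{passage}, $H_n/b_n^2\Rightarrow t^2\sigma$. As $b_n^2/n\to0$, it follows that
$H_n/n\to0$ in probability, and Proposition~\ref{weaklaw} gives $b_n\delta_n\to1$ in
probability. By Slutsky's theorem,
\[
(1-\delta_n)^{x_n}(1-\delta_n^2)^{(H_n-x_n)/2}\,\Ind_{\{H_n<n\}}
\Rightarrow e^{-t}e^{-t^2\sigma/2}.
\]
These random variables lie in $[0,1]$, so their expectations converge too. By \eqref{formula}
and \eqref{passage},
\[
\lim_{n\to\infty}P(X_n>tb_n)=\tfrac12e^{-t}\,Ee^{-t^2\sigma/2}=\tfrac12e^{-2t}
=\int_t^\infty e^{-2|y|}\,dy.
\]
Since $X_n$ is symmetric, this proves the theorem. \qed

\end{document}
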